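\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={14cm,22cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\bb}{\bar{\boldsymbol b}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\per}{{\operatorname{per}}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nopagebreak\noindent}

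\title[A short proof of the spectral two-scale expansion]{A short proof of the spectral two-scale expansion for the periodic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider waves generated by a smooth impulse in a periodic medium of small period $\e$. Duerinckx, Gloria, and Ruf showed that their spectral two-scale expansion of order $\ell$ describes such waves with an error $(C\e)^\ell\langle t\rangle$, both in $\Ld^2$ and in energy. We give a short, self-contained proof of this theorem, with the same correctors, for bounded measurable coefficients, and for all three regularizations of the homogenized equation. The correctors are read off from the Laurent series of a single resolvent, and the error is estimated one Fourier mode at a time by Cauchy's inequalities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

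\section{Introduction}

\subsection{General overview}
Let $d\ge1$ and $Q=(-\frac12,\frac12)^d$. Let $\Aa$ be a measurable $Q$-periodic field of real symmetric matrices such that, for some $\lambda\in(0,1]$,
\[|\Aa(x)\xi|\le|\xi|,\qquad\xi\cdot\Aa(x)\xi\ge\lambda|\xi|^2,\qquad x,\xi\in\R^d.\]
For $0<\e\le1$, we study the finite-energy solution of
\begin{equation}\label{eq:wave}
\left\{\begin{array}{ll}
(\partial_t^2-\nabla\cdot\Aa(\tfrac\cdot\e)\nabla)u_\e=f,&\text{in $\R\times\R^d$},\\
u_\e=f=0,&\text{for $t<0$}.
\end{array}\right.
\end{equation}
Solutions that vanish at negative times are called \emph{ancient}.

On bounded time intervals, $u_\e$ is close to the solution of a wave equation with constant coefficients~\cite{BFM}. Dispersion becomes visible at times of order $\e^{-2}$, as Santosa and Symes~\cite{SS} predicted and as was proved in~\cite{La,DLS}. Benoit and Gloria~\cite{BG} reached all algebraic timescales, at leading order, by means of truncated Taylor series of Bloch waves. Two-scale expansions for these timescales were developed by Allaire, Lamacz, and Rauch~\cite{ALR} and by Abdulle and Pouchon~\cite{AP}. See~\cite{CL} for a survey, and~\cite{LK} for explicit effective equations of all orders in dimension one.

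Duerinckx, Gloria, and Ruf~\cite{DGR} then introduced the \emph{spectral} two-scale expansion. Their main theorem bounds its error at order $\ell$ by $(C\e)^\ell\langle t\rangle$, at the cost of $C\ell$ derivatives of~$f$. They find the ansatz by a Bloch-wave computation for band-limited impulses~\cite[Proposition~1.5]{DGR}, but prove the estimate by inserting the truncated ansatz into~\eqref{eq:wave}. That proof~\cite[Section~2]{DGR} requires an induction showing that the cell problems are solvable, three families of flux and auxiliary correctors, an explicit formula for the residual, a rewriting of this residual for the $\Ld^2$ bound, and a comparison of each regularized homogenized solution with a band-limited one.

The purpose of this note is to prove the same theorem without any of these steps. We reverse the order of operations: the wave operator is only applied to the \emph{untruncated} corrector series, for which the residual is a single term, and truncation comes last. Since the series converge, truncation is handled by Cauchy's inequalities. The proof uses nothing beyond the spectral theorem, the min-max principle, and elementary complex and Fourier analysis.

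Several ideas are borrowed. The ansatz, and the splitting of a Fourier mode into a ground-state part and a series that is local in the impulse, come from~\cite[Section~1.4]{DGR}. Our argument makes that computation quantitative. Contour integrals of resolvents are the standard tool of analytic perturbation theory~\cite{Kato}, and the analyticity of the first Bloch mode has long been used in homogenization~\cite{CV,COV,BS}. At leading order, bounds of size $\e\langle t\rangle$ for the sine propagator were obtained by fiberwise comparison in~\cite{Me,DS}.

Section~\ref{sec:main} states the theorem, Section~\ref{sec:hom} specifies the homogenized equations, and Section~\ref{sec:idea} outlines the argument. The proof occupies Section~\ref{sec:proof} and a short appendix.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item Constants $C\ge1$ may change from line to line and depend only on $d,\lambda$, and on the filter parameters $\alpha,\chi$ in case~(I) below. We write $\lesssim$ for $\le C\times$.
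\item We set $D=(\partial_t,\nabla)$, $\langle s\rangle=(1+|s|^2)^{1/2}$, and $f^t=f(t,\cdot)$. We use the space-time Sobolev norms
\[\|\langle D\rangle^Nf\|_{\Ld^1((0,t);\Ld^2(\R^d))}:=\sum_{j=0}^N\int_0^t\|\partial_s^jf^s\|_{H^{N-j}(\R^d)}\,ds.\]
\item The spatial Fourier transform is $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, and $\theta(\nabla)$ is the multiplier with symbol $\theta(\xi)$. The symbol $\odot$ denotes contraction of tensors.
\item $\E$ is the average over $Q$. Functions on $Q$ are complex-valued and extended periodically.
\item If $k\mapsto v(k)$ is analytic near $0$, then $v^{[n]}$ is the homogeneous part of degree $n$ of its Taylor series, and $v^{\le n}=\sum_{j=0}^nv^{[j]}$. Both vanish for $n<0$.
\end{enumerate}

\subsection{Main result: long-time homogenization}\label{sec:main}
The correctors $\psi^n,\zeta^{n,m}$, the homogenized tensors $\bb^n$, and the multipliers $0<\gamma_\ell\le1$ are constructed in Definition~\ref{def:cor}. Remark~\ref{rem:cell} gives their cell problems and shows that they are those of~\cite{DGR}.

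\begin{theor}\label{th:main}
Let $\ell\ge1$, $0<\e\le1$, and $f\in C^\infty(\R;H^\infty(\R^d))$ with $f=0$ for $t<0$. Let $u_\e$ solve~\eqref{eq:wave}, and let $\bar u_\e^\ell$ be the ancient solution of
\begin{equation}\label{eq:hom}
\partial_t^2\bar u_\e^\ell-\nabla\cdot\Big(\sum_{n=1}^\ell\bb^n\odot(\e\nabla)^{n-1}\Big)\nabla\bar u_\e^\ell=f+O(\e^\ell)
\end{equation}
in any of the senses \emph{(I)--(III)} of Section~\ref{sec:hom}. Define
\begin{multline}\label{eq:ansatz}
S_\e^\ell:=\sum_{n=0}^\ell\e^n\psi^n(\tfrac\cdot\e)\odot\gamma_\ell(\e\nabla)\nabla^n\bar u_\e^\ell\\
+\sum_{\substack{n,m\ge0\\n+2m\le\ell-3}}(-1)^m\e^{n+2m+3}\zeta^{n,m}(\tfrac\cdot\e)\odot\gamma_\ell(\e\nabla)\nabla^{n+1}\partial_t^{2m}f.
\end{multline}
Then, for all $t\ge0$,
\begin{equation}\label{eq:main}
\|(u_\e-S_\e^\ell)^t\|_{\Ld^2(\R^d)}+\|D(u_\e-S_\e^\ell)^t\|_{\Ld^2(\R^d)}
\le(C\e)^\ell\langle t\rangle\,\|\langle D\rangle^Nf\|_{\Ld^1((0,t);\Ld^2(\R^d))}.
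\end{equation}
Here $N=\lceil\ell/\alpha\rceil+d+2$, where $\alpha$ is the filter exponent in case~\emph{(I)} and $\alpha=1$ in cases \emph{(II)} and~\emph{(III)}.
\end{theor}

\begin{rem}
Since $N\le C\ell$, this is~\cite[Theorem~1]{DGR} with an explicit number of derivatives. Our proof relies on the spectral gap of the cell operator. It therefore does not give the companion result for random coefficients~\cite[Theorem~3]{DGR}, to which the original method extends.
\end{rem}

\subsection{Well-posedness of homogenized equations}\label{sec:hom}
The spatial operator in~\eqref{eq:hom} has symbol $\e^{-2}P_\ell(\e\xi)$, where
\[P_\ell:=\sum_{n=1}^\ell p_n,\qquad p_n(k):=k\cdot\big(\bb^n\odot(ik)^{\otimes(n-1)}\big)k.\]
We shall see that $p_n$ is real, that it vanishes for even $n$, and that $p_1(k)\ge\lambda|k|^2$. As $P_\ell$ can be negative for large $k$, equation~\eqref{eq:hom} has to be modified. The three modifications allowed in~\cite[Section~2.3]{DGR} all have the form
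\begin{equation}\label{eq:hom-reg}
\big(\partial_t^2+\e^{-2}\mu(\e\nabla)\big)\bar u_\e^\ell=\theta(\nabla)f,\qquad\text{with $\mu\ge0$}.
\end{equation}
\begin{enumerate}[(I)]
\item \emph{High-frequency filtering}~\cite{ALR}. Fix $\alpha\in(0,1)$ and $\chi\in C_c^\infty(\R^d)$ with $\chi(\xi)=1$ for $|\xi|\le\frac12$ and $\chi(\xi)=0$ for $|\xi|\ge1$. Take
\[\mu:=\max\{P_\ell,0\},\qquad\theta(\xi):=\chi(\e^\alpha\xi).\]
In~\cite{DGR}, $\e$ is assumed so small that $P_\ell(\e\xi)\ge0$ on the support of $\theta$. Taking the positive part then has no effect.
\smallskip
\item \emph{Higher-order regularization}~\cite{BG}. Take $\theta:=1$ and
\[\mu(k):=P_\ell(k)+\kappa|k|^{\ell+2},\]
where $\kappa\ge0$ is minimal subject to $\mu(k)\ge\frac12\lambda|k|^2$ on $\R^d$.
\smallskip
\item \emph{Boussinesq trick}~\cite{La,DLS,AP}. Take $\theta:=1$ and
\[\mu(k):=\frac{\sum_{n=1}^\ell q_n(k)}{\sum_{j=1}^\ell\kappa_j|k|^{j-1}},\qquad q_n(k):=\sum_{j=1}^n\kappa_j|k|^{j-1}p_{n+1-j}(k),\]
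where $\kappa_1=1$ and, for $n\ge2$, $\kappa_n\ge0$ is minimal subject to $q_n\ge0$ on $\R^d$. By induction, $\kappa_n=0$ for even $n$. In~\cite{DGR} the equation is written with the denominator cleared.
\end{enumerate}
After Fourier transformation, \eqref{eq:hom-reg} is a family of forced harmonic oscillators with frequencies $\bar\omega=\e^{-1}\mu(\e\xi)^{1/2}\ge0$. Their Duhamel kernel $\sin(\tau\bar\omega)/\bar\omega$, understood as $\tau$ if $\bar\omega=0$, is bounded by $|\tau|$. Hence~\eqref{eq:hom-reg} has a unique ancient solution, which lies in $C^\infty(\R;H^\infty(\R^d))$.

\subsection{Spectral approach and outline of the proof}\label{sec:idea}
An impulse $g(t)e^{i\xi\cdot x}$ generates the wave $e^{i\xi\cdot x}U^t(x/\e)$, where $U$ is the ancient periodic solution of
\begin{equation}\label{eq:fiber}
(\partial_t^2+\e^{-2}\Lc_k)U=g,\qquad\Lc_k:=-(\nabla+ik)\cdot\Aa(\nabla+ik),\qquad k=\e\xi.
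\end{equation}
For small $k$, a fixed circle $|z|=\lambda$ separates the lowest eigenvalue of $\Lc_k$ from the rest of the spectrum. The Laurent coefficients of $z\mapsto(\Lc_k-z)^{-1}1$ on this circle are holomorphic in $k$. Those of negative index generate $\psi^n$ and $\bb^n$, and the others generate $\zeta^{n,m}$. This gives the existence, the symmetries, and the bounds of all correctors at once.

Three errors then separate $U$ from the corresponding mode of $S_\e^\ell$: the local series stops after finitely many time derivatives of $g$, the lowest eigenvalue is replaced by $\mu(k)$, and holomorphic functions are replaced by Taylor polynomials. Each is estimated directly. Modes with $|k|\gtrsim1$ need no approximation argument, because for them $1\le(C\e|\xi|)^\ell$.

\section{Spectral correctors and two-scale expansion}\label{sec:proof}
We first define the correctors and state the intermediate results. The postponed proofs follow, and Theorem~\ref{th:main} is deduced in Section~\ref{sec:pr-main}.

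\subsection{Definition of spectral correctors}
The next proposition, proved in Section~\ref{sec:pr-gen}, provides generating functions for the correctors.

\begin{prop}[Generating functions]\label{prop:gen}
There exist $r=r(d,\lambda)\in(0,1]$ and holomorphic maps $\Lambda$, $\Psi$, $(Z_m)_{m\ge0}$ on $\{k\in\C^d:|k|<3r\}$, the first with values in $\C$ and the others in $H^1_\per(Q)$, such that $\Psi(0)=1$, $Z_m(0)=0$, and
\begin{equation}\label{eq:gen-bd}
|\Lambda|+\|\Psi\|_{H^1(Q)}\le C,\qquad\|Z_m\|_{H^1(Q)}\le C^{m+1}.
\end{equation}
For real $k$ and $m\ge0$, setting $Z_{-1}:=\E[|\Psi|^2]-\Psi$, we have
\begin{gather}
\Lc_k\Psi=\Lambda\Psi,\qquad\E[\Psi]=1,\qquad\lambda|k|^2\le\Lambda\le|k|^2,\label{eq:Psi}\\
\Lc_kZ_m=Z_{m-1},\qquad\E[\overline\Psi Z_m]=0,\label{eq:Z}
\end{gather}
and replacing $k$ by $-k$ changes $\Lambda,\Psi,Z_m$ into their complex conjugates.
\end{prop}

\begin{defin}[Spectral correctors]\label{def:cor}
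The symmetric tensor fields $\psi^n,\zeta^{n,m}$ ($n,m\ge0$), the symmetric tensors $\bb^n$ ($n\ge1$), and the multipliers $\gamma_\ell$ are defined by the following identities for $k\in\R^d$:
\begin{align*}
\psi^n\odot(ik)^{\otimes n}&=\Psi^{[n]}(k),&\zeta^{n,m}\odot(ik)^{\otimes(n+1)}&=Z_m^{[n+1]}(k),\\
p_n(k)&=\Lambda^{[n+1]}(k),&\gamma_\ell(k)&=\E\big[|\Psi^{\le\ell}(k)|^2\big]^{-1}.
\end{align*}
We also set $\gamma(k):=\E[|\Psi(k)|^2]^{-1}$ for $|k|\le r$. For $|k|>r$, we set $\gamma(k):=0$ and take every product with a factor $\gamma$ to be zero.
\end{defin}

By the conjugation symmetry, these tensors are real. Since $\Lambda$ is real and even on real $k$, we have $p_n=0$ for even $n$. From~\eqref{eq:Psi} we get $p_1(k)\ge\lambda|k|^2$ and $P_\ell=\Lambda^{\le\ell+1}$. Finally, $\Psi$ and $\Psi^{\le\ell}$ have average $1$, hence $\Ld^2(Q)$ norm at least $1$, so that $\gamma\le1$ and $0<\gamma_\ell\le1$.

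\begin{rem}[Cell problems]\label{rem:cell}
For $(v,h)=(\Psi,\Lambda\Psi)$ or $(Z_m,Z_{m-1})$, the part of degree $n\ge1$ of the identity $\Lc_kv=h$ is the elliptic cell problem
\[-\nabla\cdot\Aa\nabla v^{[n]}=\nabla\cdot\big(\Aa\,ik\,v^{[n-1]}\big)+ik\cdot\Aa\big(\nabla v^{[n-1]}+ik\,v^{[n-2]}\big)+h^{[n]}.\]
In the same way, \eqref{eq:Psi} and~\eqref{eq:Z} give $\E[\Psi^{[n]}]=0$ and
\[\Lambda^{[n]}=-\E\big[ik\cdot\Aa(\nabla\Psi^{[n-1]}+ik\Psi^{[n-2]})\big],\qquad\E\big[Z_m^{[n]}\big]=-\sum_{j=1}^n\E\Big[\overline{\Psi^{[j]}}Z_m^{[n-j]}\Big].\]
These relations determine everything recursively from $\Psi^{[0]}=1$, $\Lambda^{[0]}=0$, and $Z_m^{[0]}=0$.

With $\check\psi_k^n=\Psi^{[n]}$, $\check\lambda_k^n=\Lambda^{[n]}$, and $\check\zeta_k^{n,m}=Z_m^{[n+1]}$, they are the recursions of~\cite[Section~2.1]{DGR}, except that $\E[\check\zeta_k^{n,m}]$ is prescribed there by a longer formula. That formula is the part of degree $n+3$ of
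\[\Lambda\,\E[\overline\Psi Z_m]=\E[\overline\Psi Z_{m-1}],\]
solved for $\E[Z_m^{[n+1]}]$. Our correctors satisfy it because both sides vanish for every $m\ge0$. The two constructions therefore agree.
\end{rem}

The only estimates on correctors that we need are the following. They hold at all frequencies.

\begin{lem}[Truncation]\label{lem:trunc}
For all $k\in\R^d$, $\ell\ge1$, $m\ge0$, and $-1\le n\le\ell$,
\[\|\gamma\Psi-\gamma_\ell\Psi^{\le\ell}\|_{H^1(Q)}\le(C|k|)^{\ell+1},\qquad\|\gamma Z_m-\gamma_\ell Z_m^{\le n}\|_{H^1(Q)}\le C^{m+1}(C|k|)^{n+1}.\]
\end{lem}

\begin{proof}
Let $v$ be holomorphic on $\{|k|<3r\}$ with values in a Banach space, and bounded by~$A$. Cauchy's inequality on complex lines through the origin gives the first bound in
\begin{equation}\label{eq:Cauchy}
\|v^{[j]}(k)\|\le A\Big(\frac{|k|}{2r}\Big)^j,\qquad\|\one_{|k|\le r}v(k)-v^{\le n}(k)\|\le2A\Big(\frac{|k|}r\Big)^{n+1}.
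\end{equation}
The second follows by summing the first over $j>n$ if $|k|\le r$, and over $j\le n$ if $|k|>r$. As $s\mapsto s^{-2}$ is $2$-Lipschitz on $[1,\infty)$, we deduce for $|k|\le r$ and $n\le\ell$ that
\[|\gamma-\gamma_\ell|\le2\|\Psi-\Psi^{\le\ell}\|_{\Ld^2(Q)}\lesssim(|k|/r)^{n+1}.\]
It remains to write, for $v=\Psi$ or $v=Z_m$,
\[\gamma v-\gamma_\ell v^{\le n}=\one_{|k|\le r}(\gamma-\gamma_\ell)v+\gamma_\ell\big(\one_{|k|\le r}v-v^{\le n}\big),\]
and to use~\eqref{eq:gen-bd} and~\eqref{eq:Cauchy}.
\end{proof}

\subsection{Accuracy of homogenized symbols}
The three regularizations enter the proof only through the next lemma, proved in Section~\ref{sec:pr-symb}.

\begin{lem}\label{lem:symb}
In each of the cases \emph{(I)--(III)}, the symbol $\mu\ge0$ is well defined, $|\theta|\lesssim1$, and
\[|\mu(k)-\Lambda(k)|\le(C|k|)^\ell\Lambda(k),\qquad|1-\theta(\xi)|\le(C\e)^\ell|\xi|^{\ell/\alpha},\]
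for all $k,\xi\in\R^d$ with $|k|\le r$.
\end{lem}

\subsection{Two-scale expansion of a Fourier mode}
Fix $\xi\in\R^d\setminus\{0\}$ and a smooth function $g:\R\to\C$ that vanishes for $t<0$. All functions of $k$ are now evaluated at $k=\e\xi$, and $\theta=\theta(\xi)$. Let $U$ be the ancient solution of~\eqref{eq:fiber}, and let $\bar U$ be the ancient solution of $\bar U''+\e^{-2}\mu\bar U=\theta g$. With $M:=\lceil\ell/2\rceil$, the mode of the expansion~\eqref{eq:ansatz} is
\begin{equation}\label{eq:S}
S:=\gamma_\ell\Psi^{\le\ell}\,\bar U+\sum_{m=0}^{M-1}(-1)^m\e^{2m+2}\gamma_\ell Z_m^{\le\ell-2-2m}g^{(2m)}.
\end{equation}
The terms with $2m>\ell-3$ vanish because $Z_m^{[0]}=0$. At a fixed time $t\ge0$, we set
\[\tn W:=\|W^t\|_{\Ld^2(Q)}+\|\partial_tW^t\|_{\Ld^2(Q)}+\tfrac1\e\|(\nabla+ik)W^t\|_{\Ld^2(Q)},\qquad G_j:=\int_0^t|g^{(j)}|.\]
The following one-mode version of Theorem~\ref{th:main} is proved in Section~\ref{sec:pr-mode}.

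\begin{prop}\label{prop:mode}
With $N$ as in Theorem~\ref{th:main},
\[\tn{U-S}\le(C\e)^\ell\langle t\rangle\sum_{j=0}^{\ell+1}\langle\xi\rangle^{N-d-j}G_j.\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:gen}}\label{sec:pr-gen}
We expand the resolvent for real $k$, and then continue its coefficients to complex $k$.

\step1{Laurent series.}
For real $k$, the operator $\Lc_k$ is self-adjoint on $\Ld^2(Q)$, with form domain $H^1_\per(Q)$ and compact resolvent. Its form lies between $\lambda$ times and once that of $-(\nabla+ik)^2$, whose eigenvalues are $|k+2\pi j|^2$, $j\in\Z^d$. Let $|k|^2<\lambda$. By the min-max principle, the first eigenvalue $\Lambda$ of $\Lc_k$ lies in $[\lambda|k|^2,|k|^2]$, and the second is at least $2\lambda$. Let $\pi_k$ be the orthogonal projection on the ground state. Two geometric series give, for $|z|=\lambda$,
\begin{equation}\label{eq:Laurent}
(\Lc_k-z)^{-1}1=-\sum_{j\ge0}z^{-j-1}\Lambda^j\pi_k1+\sum_{m\ge0}z^m\Lc_k^{-m-1}(1-\pi_k1),
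\end{equation}
where $\Lc_k$ is inverted on $\ker\pi_k$.

\step2{Holomorphic continuation.}
Let $H^{-1}$ be the dual of $H^1:=H^1_\per(Q)$. The spectrum of $\Lc_0$ lies in $\{0\}\cup[2\lambda,\infty)$, and $\|(1+\Lc_0)^{1/2}v\|_{\Ld^2(Q)}$ is comparable to $\|v\|_{H^1}$. Hence $\|(\Lc_0-z)^{-1}\|_{H^{-1}\to H^1}\lesssim1$ for $|z|=\lambda$. Moreover, $\Lc_k$ is a polynomial in $k\in\C^d$ with $\|\Lc_k-\Lc_0\|_{H^1\to H^{-1}}\lesssim|k|+|k|^2$. By a Neumann series, $(\Lc_k-z)^{-1}1$ is thus holomorphic in $k$ and bounded by $C$ in $H^1$ for $|z|=\lambda$ and $|k|<3r$, provided that $r=r(d,\lambda)\le\sqrt\lambda/3$ is small enough. The coefficients
\[w_m(k):=\frac1{2\pi i}\oint_{|z|=\lambda}(\Lc_k-z)^{-1}1\,\frac{dz}{z^{m+1}},\qquad m\in\Z,\]
are therefore holomorphic, with $\|w_m\|_{H^1}\le C\lambda^{-m}$.

\step3{Conclusion.}
The function $c:=-\E[w_{-1}]$ is holomorphic and bounded by $C$, and $c(0)=1$ since $\pi_01=1$. By Cauchy's inequality for its gradient, we can reduce $r=r(d,\lambda)$ so that $|c|\ge\frac12$ for $|k|<3r$. Then
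\[\Psi:=-w_{-1}/c,\qquad\Lambda:=-\E[w_{-2}]/c,\qquad Z_m:=w_m/c\quad(m\ge0)\]
are holomorphic and satisfy~\eqref{eq:gen-bd} and $\E[\Psi]=1$. For real $k$, formula~\eqref{eq:Laurent} shows that $\Lambda$ is the eigenvalue of Step~1 and that
\[c\Psi=\pi_k1,\qquad cZ_m=\Lc_k^{-m-1}(1-\pi_k1)\quad(m\ge0).\]
In addition, $c=\E[\pi_k1]=\E[|\pi_k1|^2]=c^2\,\E[|\Psi|^2]$, so that $1-\pi_k1=cZ_{-1}$. This gives~\eqref{eq:Psi}, \eqref{eq:Z}, and the values at $k=0$. The conjugation symmetry follows from $\overline{\Lc_kv}=\Lc_{-k}\overline v$.\qed

\subsection{Proof of Lemma~\ref{lem:symb}}\label{sec:pr-symb}
Applied to $v=\Lambda$, the bounds~\eqref{eq:Cauchy} read
\begin{equation}\label{eq:pn}
|p_n(k)|\le C^n|k|^{n+1}\quad(k\in\R^d),\qquad|\Lambda(k)-P_\ell(k)|\le C^\ell|k|^{\ell+2}\quad(|k|\le r).
\end{equation}
As $\Lambda\ge\lambda|k|^2$, the estimate on $\mu$ reduces to $|\mu-P_\ell|\le C^\ell|k|^{\ell+2}$ for $|k|\le r$.

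In case~(I), we have $|\mu-P_\ell|\le|\Lambda-P_\ell|$ because $\Lambda\ge0$. This is the only case with $\theta\ne1$, and $|1-\theta(\xi)|\lesssim\one_{2\e^\alpha|\xi|\ge1}\le(2\e^\alpha|\xi|)^{\ell/\alpha}$.

In case~(II), by~\eqref{eq:pn} and $p_1\ge\lambda|k|^2$, there is $r_0=r_0(d,\lambda)>0$ such that $P_\ell\ge\frac12\lambda|k|^2$ for $|k|\le r_0$. For $|k|\ge r_0$, we have $|k|^2+|P_\ell|\le C^\ell|k|^{\ell+2}$. Thus $\kappa$ exists and $\kappa\le C^\ell$.

In case~(III), $q_n$ is homogeneous, so its sign can be tested on $|k|=1$, where $p_1\ge\lambda$. Hence $\kappa_n$ exists and $\kappa_n\le\sum_{j<n}C_0^{n-j}\kappa_j$ for $n\ge2$, with $C_0=C_0(d,\lambda)$. By induction, $\kappa_n\le(2C_0)^{n-1}$. The denominator of $\mu$ is at least $1$, so that for $|k|\le1$,
\[|P_\ell-\mu|\le\Big|P_\ell\sum_{j=1}^\ell\kappa_j|k|^{j-1}-\sum_{n=1}^\ell q_n\Big|=\Big|\sum_{\substack{1\le j,n\le\ell\\j+n\ge\ell+2}}\kappa_j|k|^{j-1}p_n\Big|\le C^\ell|k|^{\ell+2}.\]
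This settles the last case.\qed

\subsection{Proof of Proposition~\ref{prop:mode}}\label{sec:pr-mode}
Set $\Omega:=\e^{-1}\Lc_k^{1/2}$. By ellipticity,
\begin{equation}\label{eq:ell}
\tfrac1\e\|(\nabla+ik)v\|_{\Ld^2(Q)}\lesssim\|\Omega v\|_{\Ld^2(Q)}.
\end{equation}
The ancient solution of $(\partial_t^2+\Omega^2)W=F$ is $W^t=\int_0^t\Omega^{-1}\sin((t-s)\Omega)F^s\,ds$. The spectral theorem and~\eqref{eq:ell} therefore give
\begin{equation}\label{eq:energy}
\tn W\lesssim\langle t\rangle\int_0^t\|F^s\|_{\Ld^2(Q)}\,ds.
\end{equation}
For $|k|\le r$, put $\omega:=\e^{-1}\Lambda^{1/2}\in(0,|\xi|]$ and let $h$ be the ancient solution of $h''+\omega^2h=g$. The counterpart of~\eqref{eq:S} with untruncated correctors is
\[V:=\gamma\Psi h+\sum_{m=0}^{M-1}(-1)^m\e^{2m+2}\gamma Z_m\,g^{(2m)},\]
which by convention is zero for $|k|>r$. We decompose
\begin{equation}\label{eq:split}
U-S=(U-V)+\gamma\Psi(h-\bar U)+R,
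\end{equation}
where
\[R:=(\gamma\Psi-\gamma_\ell\Psi^{\le\ell})\bar U+\sum_{m=0}^{M-1}(-1)^m\e^{2m+2}\big(\gamma Z_m-\gamma_\ell Z_m^{\le\ell-2-2m}\big)g^{(2m)}.\]
Each of the three terms in~\eqref{eq:split} takes one step. Recall that $\ell\le2M\le\ell+1$.

\step1{Residual.}
Let $|k|\le r$. When $\partial_t^2+\e^{-2}\Lc_k$ is applied to $V$, the first term gives $\gamma\Psi g$ and the sum telescopes by~\eqref{eq:Z}. Since $\gamma\Psi+\gamma Z_{-1}=1$, we obtain
\[(\partial_t^2+\e^{-2}\Lc_k)(U-V)=(-\e^2)^M\gamma Z_{M-1}\,g^{(2M)},\]
and we apply~\eqref{eq:energy} and~\eqref{eq:gen-bd}. If $|k|>r$, then $U-V=U$, and we apply~\eqref{eq:energy} together with $1\le(\e|\xi|/r)^\ell$. In both cases,
\begin{equation}\label{eq:err1}
\tn{U-V}\le(C\e)^\ell\langle t\rangle\big(G_{2M}+|\xi|^\ell G_0\big).
\end{equation}

\step2{Change of frequency.}
Put $\bar\omega:=\e^{-1}\mu^{1/2}$ and let $\bar h$ be the ancient solution of $\bar h''+\bar\omega^2\bar h=g$, so that $\bar U=\theta\bar h$. For every $k$, Duhamel's formula gives, at time $t$,
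\begin{equation}\label{eq:barU}
|\bar U|+|\bar U'|\lesssim|\bar h|+|\bar h'|\lesssim\langle t\rangle G_0.
\end{equation}
The second term in~\eqref{eq:split} vanishes unless $|k|\le r$. In that case Lemma~\ref{lem:symb} bounds the \emph{relative} error in frequency:
\[\delta:=\frac{|\omega-\bar\omega|}\omega\le\frac{|\omega^2-\bar\omega^2|}{\omega^2}\le(C\e|\xi|)^\ell.\]
For $0\le\tau\le t$, we have $|\cos\tau\omega-\cos\tau\bar\omega|\le t\omega\delta$ and
\[\Big|\frac{\sin\tau\omega}\omega-\frac{\sin\tau\bar\omega}{\bar\omega}\Big|=\Big|\frac{\sin\tau\omega-\sin\tau\bar\omega}\omega+\frac{\bar\omega-\omega}\omega\,\frac{\sin\tau\bar\omega}{\bar\omega}\Big|\le2t\delta.\]
This last bound is the reason why the $\Ld^2$ error, like the energy error, grows only linearly in time. By Duhamel's formula, $|h-\bar h|\le2t\delta G_0$ and $|h'-\bar h'|\le t|\xi|\delta G_0$. Now $h-\bar U=(h-\bar h)+(1-\theta)\bar h$, while $\|\gamma\Psi\|_{\Ld^2(Q)}\le1$ and $\Omega\Psi=\omega\Psi$. Using~\eqref{eq:ell}, \eqref{eq:barU}, and Lemma~\ref{lem:symb}, we get
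\begin{equation}\label{eq:err2}
\begin{aligned}
\tn{\gamma\Psi(h-\bar U)}&\lesssim\langle\xi\rangle|h-\bar U|+|h'-\bar U'|\\
&\lesssim\big(\delta+|1-\theta|\big)\langle t\rangle\langle\xi\rangle G_0\le(C\e)^\ell\langle t\rangle\langle\xi\rangle^{\ell/\alpha+1}G_0.
\end{aligned}
\end{equation}

\step3{Truncation.}
For $v\in H^1_\per(Q)$ and a scalar function $\varphi$ of time, the definition of the norm gives
\[\tn{v\varphi}\lesssim\e^{-1}\langle\xi\rangle\|v\|_{H^1(Q)}\big(|\varphi(t)|+|\varphi'(t)|\big).\]
We apply this to each term of $R$. Lemma~\ref{lem:trunc} is applicable because $\ell-2-2m\ge-1$ for $m\le M-1$, and it shows that every term carries a total factor $\e^{\ell+1}$. With~\eqref{eq:barU} and $|g^{(j)}(t)|\le G_{j+1}$, we find for every $k$ that
\begin{equation}\label{eq:err3}
\tn R\le(C\e)^\ell\Big(\langle t\rangle\langle\xi\rangle^{\ell+2}G_0+\sum_{m=0}^{M-1}\langle\xi\rangle^{\ell-2m}(G_{2m+1}+G_{2m+2})\Big).
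\end{equation}
Since $N-d=\lceil\ell/\alpha\rceil+2\ge\ell+2$, adding~\eqref{eq:err1}, \eqref{eq:err2}, and~\eqref{eq:err3} proves the proposition.\qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pr-main}
By Fubini's theorem and the Sobolev embedding in time, $t\mapsto\hat f^t(\xi)$ can be taken smooth for almost every $\xi$. Let $U_\xi$ and $S_\xi$ be the functions in Proposition~\ref{prop:mode} for $g=\hat f(\xi)$. We superpose the modes by
\begin{equation}\label{eq:T}
(T_\e W)(x):=(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot x}\,W_\xi(\tfrac x\e)\,d\xi.
\end{equation}
In the sense of distributions, $\partial_tT_\e W=T_\e\partial_tW$ and $\nabla T_\e W=T_\e\big(\frac1\e(\nabla+i\e\xi)W\big)$. Lemma~\ref{lem:Planch} below thus yields
\begin{equation}\label{eq:synth}
\|T_\e W^t\|_{\Ld^2(\R^d)}+\|DT_\e W^t\|_{\Ld^2(\R^d)}\lesssim\Big(\int_{\R^d}\langle\xi\rangle^{2d}\,\tn{W_\xi}^2\,d\xi\Big)^{1/2}.
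\end{equation}

Each function $e^{i\xi\cdot x}U_\xi^t(x/\e)$ is an ancient weak solution of the wave equation with impulse $e^{i\xi\cdot x}\hat f^t(\xi)$. By~\eqref{eq:energy}, \eqref{eq:synth}, and dominated convergence, $T_\e U$ belongs to $C(\R;H^1(\R^d))\cap C^1(\R;\Ld^2(\R^d))$. Integrating the weak formulation in $\xi$ shows that it solves~\eqref{eq:wave}, so $T_\e U=u_\e$ by uniqueness of finite-energy solutions. On the other hand, $T_\e S=S_\e^\ell$ by Definition~\ref{def:cor} and Fourier inversion.

Now take $W=U-S$ in~\eqref{eq:synth}. By Proposition~\ref{prop:mode} and Minkowski's integral inequality, the left-hand side of~\eqref{eq:main} is at most
\[(C\e)^\ell\langle t\rangle\sum_{j=0}^{\ell+1}\int_0^t\Big(\int_{\R^d}\langle\xi\rangle^{2(N-j)}|\partial_s^j\hat f^s(\xi)|^2\,d\xi\Big)^{1/2}ds.\]
Plancherel's identity gives~\eqref{eq:main}.\qed

\appendix
\section{Superposition of Fourier modes}
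The following standard bound replaces Parseval's identity for the Floquet--Bloch transform when $\e\xi$ is not restricted to a Brillouin zone.

\begin{lem}\label{lem:Planch}
Let $0<\e\le1$, and let $\xi\mapsto W_\xi\in\Ld^2(Q)$ be measurable. Then
\[\|T_\e W\|_{\Ld^2(\R^d)}^2\lesssim\int_{\R^d}\langle\xi\rangle^{2d}\|W_\xi\|_{\Ld^2(Q)}^2\,d\xi,\]
and the integral~\eqref{eq:T} converges in $\Ld^2_\loc(\R^d)$ whenever the right-hand side is finite.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the right-hand side controls $(\int\|W_\xi\|_{\Ld^2(Q)}d\xi)^2$. Hence $T_\e$ is continuous from this weighted space into $\Ld^2_\loc(\R^d)$. By density and Fatou's lemma, we may assume that $W_\xi(y)=\sum_jc_j(\xi)e^{2\pi ij\cdot y}$, with $j$ in a finite subset of $\Z^d$. The Fourier transform of $T_\e W$ at $\eta$ is then $\sum_jc_j(\eta_j)$, where $\eta_j:=\eta-2\pi j/\e$. The points $\eta_j$ are $2\pi$-separated, so $\sum_j\langle\eta_j\rangle^{-2d}\lesssim1$, and therefore
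\[\Big|\sum_jc_j(\eta_j)\Big|^2\lesssim\sum_j\langle\eta_j\rangle^{2d}|c_j(\eta_j)|^2.\]
Integrating in $\eta$ and using $\sum_j|c_j(\xi)|^2=\|W_\xi\|_{\Ld^2(Q)}^2$ gives the claim.
\end{proof}

\end{document}
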